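\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\SO}{\mathrm{SO}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Gt}{\mathrm{G}_2}\newcommand{\Ff}{\mathrm{F}_4}
\newcommand{\E}{\mathrm{E}}\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}\newcommand{\bH}{\mathbf{H}}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\coker}{coker}
\newcommand{\stars}{\begin{center}$*\qquad*\qquad*$\end{center}}
\newcommand{\case}[1]{\par\smallskip\noindent\fbox{#1}\ }
\newtheorem*{Main}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\theoremstyle{definition}
\newtheorem{Num}[Lem]{}

\begin{document}
\title[Homogeneous spaces and products of two spheres]{Homogeneous spaces with the cohomology of a product of two spheres: a short classification}
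\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kramer's classification of the 1-connected compact homogeneous spaces with the rational or integral cohomology of $\Sph^{n_1}\times\Sph^{n_2}$, where $3\le n_1\le n_2$ and $n_2$ is odd. Both lists are obtained in corrected form and are shown to be exact. The homogeneous rational spheres are classified by the same argument.
\end{abstract}
\maketitle

\section*{Introduction}

The compact Lie groups which are transitive on a sphere were found by Montgomery, Samelson and Borel \cite{MS,Bo}. Products of two spheres are the next case. They were studied by Onishchik \cite{On}, as homogeneous spaces of rank at most two, and by Kamerich \cite{Ka}. Kramer \cite{Kr} gave a classification which assumes only that the cohomology is known, and applied it to buildings and isoparametric hypersurfaces. His proof occupies six chapters. Carlson and He \cite{CH} later repaired the rational list for an even and an odd sphere, drawing on Kamerich's work. We prove Kramer's main theorem without assuming any of these classifications.
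\stars
Throughout, $X=G/H$ is a 1-connected homogeneous space of a compact connected Lie group, so $H$ is connected. The pair $(G,H)$ is \emph{irreducible} if no proper connected normal subgroup of $G$ is transitive. We list pairs up to isomorphism of their Lie algebras, and the word \emph{simple} refers to the Lie algebra.

A subgroup of a classical group is understood to act through its own natural module and trivial summands. There are two exceptions: $\Spin(7)'$ acts through its spin module $\RR^8$, and $\Delta\Sp(2)\subset\Sp(4)$ is the diagonal. A Stiefel manifold $V_k(\mathbb F^n)$ stands for its standard pair. By a \emph{quaternionic triple} $(K,M,S)$ we mean either $(\Sp(n),\Sp(n-1),\Sp(1))$ with $n\ge2$, or $K=\Gt$ with the two factors $M,S\cong\Sp(1)$ of $\SO(4)\subset\Gt$, in either order.

\begin{Main}
Let $(G,H)$ be irreducible, let $3\le n_1\le n_2$, and let $n_2$ be odd.

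\smallskip\noindent
\textup{\textbf{(S)}} $X$ is a rational cohomology sphere of dimension at least $3$ if and only if $(G,H)$ is one of the following.
\begin{itemize}
\item[(S1)] A standard sphere: $\SO(n+1)/\SO(n)$ with $n\ge4$; $\SU(n)/\SU(n-1)$ or $\Sp(n)/\Sp(n-1)$ with $n\ge2$; $\Gt/\SU(3)$; $\Spin(7)/\Gt$; $\Spin(9)/\Spin(7)'$.
\item[(S2)] $V_2(\RR^{2n+1})$ with $n\ge3$.
\item[(S3)] $G$ is simple of rank $2$ and $H$ is any subgroup of type $A_1$.
\end{itemize}

\noindent
\textup{\textbf{(A)}} $X$ has the rational cohomology of $\Sph^{n_1}\times\Sph^{n_2}$ if and only if $(G,H)$ is a product of two pairs from \textup{(S)} of dimensions $n_1,n_2$, or occurs in Table~\ref{tab}, or is one of the following. Here $(K,M,S)$ is a quaternionic triple.
\begin{itemize}
\item[(N1)] $G=K\times K'$ and $H=\{(ms,\psi(s))\mid m\in M,\ s\in S\}$, where $K'$ is simple of rank $2$ and $\psi:S\to K'$ is nontrivial. The sphere dimensions are $\dim K/M$ and $\dim K'-3$.
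\item[(N2)] $G=K\times\Sp(2)$ and $H=\{(ms,\mathrm{diag}(q,s))\mid m\in M,\ s\in S,\ q\in\Sp(1)\}$. The sphere dimensions are $4$ and $\dim K/M$.
\item[(N3)] $G=\Sp(2)\times\Gt$ or $\Gt\times\Gt$, and $H$ is of type $A_1+A_1$, with matrix of Dynkin indices $\left(\begin{smallmatrix}1&1\\1&3\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}3&1\\1&3\end{smallmatrix}\right)$. The sphere dimensions are $(7,11)$ or $(11,11)$.
\end{itemize}

\noindent
\textup{\textbf{(B)}} $X$ has the integral cohomology of $\Sph^{n_1}\times\Sph^{n_2}$ if and only if $(G,H)$ is one of the following pairs from \textup{(A)}.
\begin{enumerate}
\item $V_2(\RR^{2n})$ or $V_2(\CC^n)$ with $n\ge3$, or $V_2(\HH^n)$ with $n\ge2$.
\item \textup{(N1)} with $K=\Sp(n)$ and $\psi$ the standard inclusion in $\SU(3)$ or $\Sp(2)$, or \textup{(N2)} with $K=\Sp(n)$.
\item A product of two standard spheres \textup{(S1)}.
\item One of the sporadic pairs
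\begin{gather*}
\E_6/\Ff,\quad \Spin(10)/\Spin(7)',\quad \Spin(9)/\Gt,\quad \Spin(8)/\Gt,\\
\SU(6)/\Sp(3),\quad \SU(5)/\Sp(2),\quad \Spin(10)/\SU(5),\quad \Spin(9)/\SU(4),\\
\Spin(7)/\SU(3),\quad \Sp(3)/\Sp(1)\times\Sp(1),\quad \SU(5)/\SU(3)\times\SU(2).
\end{gather*}
\end{enumerate}

\noindent
\textup{\textbf{(C)}} If $X$ is an $(m-1)$-connected rational $(2m+1)$-sphere with $\pi_m(X)=\ZZ/2$ and $m\ge3$, then $(G,H)$ is $V_2(\RR^{2n+1})$ with $n\ge2$, or $\Gt/\SU(2)=V_2(\RR^7)$.
\end{Main}

\begin{table}[ht]
\caption{The pairs in (A) with $G$ simple}\label{tab}
\small
\begin{tabular}{rll}
 & $G/H$ & $(n_1,n_2)$\\ \hline
1 & $\rk G=2$, $H=1$ & $(3,5)$, $(3,7)$, $(3,11)$\\
2 & $\rk G=3$, any $H$ of type $A_1$ & $(5,7)$ for $\SU(4)$, else $(7,11)$\\
3 & $\rk G=3$, any $H$ of type $A_1+A_1$ & $(4,5)$ for $\SU(4)$, else $(4,11)$\\
 & \quad except $\SO(4)\subset\Gt\subset\Spin(7)$ &\\
4 & $V_2(\RR^{2n})$, $n\ge4$ & $(2n-2,2n-1)$\\
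 & $V_2(\CC^n)$, $n\ge5$ & $(2n-3,2n-1)$\\
 & $V_2(\HH^n)$, $n\ge4$ & $(4n-5,4n-1)$\\
5 & $V_3(\RR^{2n})$, $n\ge4$ & $(2n-1,4n-5)$\\
 & $V_3(\RR^{2n+1})$, $n\ge4$ & $(2n-2,4n-1)$\\
 & $V_4(\RR^{2n+1})$, $n\ge4$ & $(4n-5,4n-1)$\\
6 & $\SU(5)/\SU(3)\times\SU(2)$ & $(4,9)$\\
7 & $\SU(5)/\Sp(2)$, $\SU(5)/\SO(5)$, $\SU(6)/\Sp(3)$ & $(5,9)$\\
8 & $\Spin(7)/\SU(3)$, $\Sp(3)/\SU(3)$ & $(6,7)$\\
9 & $\Spin(9)/\SU(4)$, $\Spin(10)/\SU(5)$, $\Sp(4)/\SU(4)$ & $(6,15)$\\
10 & $\Spin(8)/\Gt$, $\Spin(9)/\Gt$ & $(7,7)$, $(7,15)$\\
11 & $\Spin(9)/\Sp(2)$, $\Sp(4)/\Delta\Sp(2)$ & $(11,15)$\\
12 & $\Spin(10)/\Spin(7)'$, $\Spin(11)/\Spin(7)'$ & $(9,15)$, $(15,19)$\\
13 & $\Ff/\Spin(7)$, $\Ff/\Sp(3)$ & $(8,23)$\\
14 & $\Ff/\Gt$, $\E_6/\Ff$ & $(15,23)$, $(9,17)$
\end{tabular}
\end{table}

Parts (A), (B) and (C) are the three parts of the main theorem in \cite[Ch.~3]{Kr}, with the following corrections. The rational tables there omit $\SU(4)/\SO(4)$, two quotients of $\Sp(3)$, and $\Sp(4)/\Delta\Sp(2)$ (for the last space see \cite{AK}). They include the Grassmannian of oriented $3$-planes in $\RR^8$, which has the wrong cohomology. For even $n_1$ our list agrees with \cite{CH}. Part (B) is Kramer's list with one entry deleted: the second of his quotients of $\Sp(3)$ has $91$-torsion. In (C) the group $\pi_m$ is misprinted there as $\pi_{m-1}$.
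\stars
Three observations keep the proof short. First, for classical $G$ we do not begin by matching degrees type by type. The inequality $\rk G-\rk H\le2$ alone leaves six kinds of modules for a simple $H$ of rank at least two, and it covers spheres and products of either parity together. Second, the pairs in which $G$ or $H$ has two factors are either products, or of very small rank, or obtained from pairs already found by enlarging the stabilizer by a factor $A_1$. Third, counting the symplectic factors of $G$ and $H$, which are detected by $\pi_4$, replaces the mod~$2$ spectral sequences and most of the Dynkin index calculations of \cite{Kr}. The classification of maximal subgroups of exceptional groups is not needed.

The comparison of degrees and the bound on the number of factors go back to Onishchik \cite{On} and Hsiang--Su \cite{HS}; see also Totaro \cite{To}. The decomposition of $H$ in Section~3 is Kramer's, and he also uses low homotopy groups to discard candidates. Kapovitch and Ziller \cite{KZ} split off a rank one factor in a similar way for rational projective spaces. The calculation of $\bH^8$ for quotients of $\Sp(3)$ is of the kind carried out in \cite{DDRW}.

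Section~1 translates the hypothesis into linear algebra. Sections~2 and~3 prove (S) and (A), and Section~4 proves (B) and (C).

\section{Degrees and rational homotopy groups}

The background for this section can be found in \cite{FHT,MT,On}.

\begin{Num}\textsc{Degrees.}
For a compact connected Lie group $K$ put $P_K^d=\pi_{2d-1}(K)\otimes\QQ$ and $P_K=\bigoplus_dP_K^d$. The even homotopy groups of $K$ are finite. The space $P_K\otimes\RR$ is naturally dual to the space of indecomposable invariant polynomials on the Lie algebra. The \emph{degrees} of $K$ are the numbers $d$, counted with multiplicity $\dim P_K^d$. There are $\rk K$ of them, and $\dim K=\sum(2d-1)$. The degree $1$ comes from the center, and the simple groups have the following degrees.
\[
\begin{array}{ll@{\qquad}ll}
A_n & 2,3,\dots,n+1 & \Ff & 2,6,8,12\\
B_n,\ C_n & 2,4,\dots,2n & \E_6 & 2,5,6,8,9,12\\
D_n & 2,4,\dots,2n-2,\ n & \E_7 & 2,6,8,10,12,14,18\\
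\Gt & 2,6 & \E_8 & 2,8,12,14,18,20,24,30
\end{array}
\]
For a classical group, the basic invariants are power sums $p_d$ of the weights of the natural module, together with the Pfaffian in type $D_n$. A nontrivial homomorphism of simple groups acts on $\pi_3\cong\ZZ$ by a positive integer, its \emph{Dynkin index}. It is therefore injective on $P^2$.
\end{Num}

\begin{Num}\textsc{Admissible pairs.}
Let $\phi:P_H\to P_G$ be induced by the inclusion, and put $c=\rk G-\rk H$. The homotopy sequence gives
\[
(\coker\phi)^d=\pi_{2d-1}(X)\otimes\QQ,\qquad(\ker\phi)^d=\pi_{2d}(X)\otimes\QQ .
\]
We call $(G,H)$ \emph{admissible} if both groups are semisimple and one of the following holds.
\begin{itemize}
\item[(I)] $\phi$ is injective and $c\in\{1,2\}$.
\item[(II)] $\ker\phi$ is a line of degree $e\ge2$, the cokernel contains the degree $2e$, and $c\in\{0,1\}$.
\end{itemize}
Looking at degree $2$, we see that $H$ has at most as many simple factors as $G$, except that it may have one more if $e=2$.
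\end{Num}

\begin{Lem}\label{nec}
If $(G,H)$ is irreducible and $X$ has the rational cohomology in \textup{(S)} or \textup{(A)}, then $(G,H)$ is admissible, and $G$ has at most $\dim\coker\phi\le2$ simple factors.
\end{Lem}

\begin{proof}
Choose cocycles for the generators of the cohomology and, if there is an even generator $a$, a cochain bounding $a^2$. These define a quasi-isomorphism from the minimal model of the sphere or product of spheres. Now $\Sph^{2d-1}$ has rational homotopy in dimension $2d-1$, and $\Sph^{2e}$ in dimensions $2e$ and $4e-1$. So (I) or (II) holds, and the cokernel has no part of degree $1$.

Hence there is a product $N$ of at most $\dim\coker\phi$ simple factors of $G$ with $P_N+\phi(P_H)=P_G$. If $\bar H$ is the image of $H$ in $G/N$, then $P_{\bar H}\to P_{G/N}$ is onto. The dimension formula gives $\bar H=G/N$. Thus $N$ is transitive and $N=G$. Finally $P_H^1$ injects into $P_G^1=0$, so $H$ is semisimple.
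\end{proof}

From now on we take $G$ simply connected.

\begin{Lem}\label{suf}
In case \textup{(I)}, $X$ has the rational cohomology of a product of $c$ odd spheres. In case \textup{(II)} with $c=1$, let $2e,d$ be the degrees of the cokernel and let $0\ne a\in\bH^{2e}(X;\QQ)$. Then $X$ has the rational cohomology of $\Sph^{2e}\times\Sph^{2d-1}$ if and only if $a^2=0$. This is automatic if $e\nmid d$.
\end{Lem}

\begin{proof}
In case (I) the minimal model has at most two generators, both odd, so its differential $\delta$ vanishes. In case (II) it is $\Lambda(a,u,v)$ with $\delta a=0$, $\delta u\in\QQ a^2$ and $\delta v\in\QQ[a]$. If $a^2=0$ in cohomology, we can change $u$ and $v$ so that $\delta u=a^2$ and $\delta v=0$. If $e\nmid d$, then $\delta v=0$, and $\delta u\ne0$ because the cohomology is finite dimensional.
\end{proof}

\begin{Num}\textsc{Cartan's theorem.}\label{cartan}
The real cohomology ring of $X$ depends only on the restriction map $\RR[\mathfrak t_G]^{W_G}\to\RR[\mathfrak t_H]^{W_H}$. The kernel of $\bH^\bullet(BH;\QQ)\to\bH^\bullet(X;\QQ)$ is the ideal generated by the image of $\bH^{>0}(BG;\QQ)$. We use this to decide whether $a^2=0$.
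\end{Num}

\section{The case of a simple group}

Let $(G,H)$ be admissible with $G$ simple. Then $H$ has at most two simple factors. If $H$ is trivial or of type $A_1$, then $\phi$ is injective, and $c\le2$ gives $\SU(2)/1$, (S3), and rows 1 and 2 of Table~\ref{tab}. For larger simple $H$ we need one fact about representations.

\begin{Lem}\label{small}
Let $H$ be simple and simply connected of rank $r\ge2$, and let $U$ be a nontrivial irreducible complex module. Suppose that $\dim U\le r+3$, or that $U$ is self-dual and $\dim U\le2r+5$. Up to an automorphism of $H$, the module $U$ is the natural module of $\SU(r+1)$, $\Sp(r)$, $\SO(k)$ or $\Gt$, the spin module of $\Spin(7)$, or the adjoint module of $\SU(3)$.
\end{Lem}

\begin{proof}
By Weyl's formula, the dimension increases with each coordinate of the highest weight. The smallest nontrivial irreducible modules outside our list have the following well-known dimensions, cp.~\cite{Ti}.
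\[
\begin{array}{ll}
A_r,\text{ not self-dual} & 6,\,10\text{ for }r=2,3;\quad r(r+1)/2\text{ for }r\ge4\\
A_r,\text{ self-dual} & 27,\,15,\,20\text{ for }r=2,3,5;\quad r(r+2)\text{ otherwise}\\
B_r & 21\text{ for }r=3;\quad\min\{2^r,\,r(2r+1)\}\text{ for }r\ge4\\
C_r & 10\text{ for }r=2;\quad r(2r-1)-1\text{ for }r\ge3\\
D_r & 28\text{ for }r=4;\quad\min\{2^{r-1},\,r(2r-1)\}\text{ for }r\ge5\\
\Gt,\ \Ff,\ \E_6,\ \E_7,\ \E_8 & 14,\ 26,\ 27,\ 56,\ 248
\end{array}
\]
The first line exceeds $r+3$ and the others exceed $2r+5$.
\end{proof}

\begin{Num}\textsc{$G$ classical, $H$ simple of rank $r\ge2$.}\label{classical}
The restriction to $H$ of the natural module $V$ determines $H$ up to an automorphism of $G$. Recall that in an orthogonal or symplectic module, constituents which are not self-dual occur together with their duals, and those of the opposite type occur with even multiplicity. The inequality $c\le2$ gives the bounds on $N$ below. Hence Lemma~\ref{small} applies to every nontrivial constituent of $V$, and comparing dimensions leaves these possibilities.
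\[
\begin{array}{ll}
G & H\\ \hline
\SU(N),\ N\le r+3 & \SU(r+1),\ \Sp(2),\ \SO(5),\ \Sp(3),\ \SO(6)\\
\Sp(N),\ N\le r+2 & \Sp(r),\ \SU(r+1),\ \Delta\Sp(2)\\
\Spin(N),\ 7\le N\le2r+5 & \SO(k),\ \SU(r+1),\ \Sp(2),\ \Spin(7)',\ \Gt,\ \mathrm{Ad}\,\SU(3)
\end{array}
\]
Two of these families have a forced kernel.

If $H$ is of type $A_r$ and $V|_H$ is self-dual, then no cubic invariant of $G$ is nonzero on $H$. So $e=3$ and $c\le1$. This removes $\SO(6)\subset\SU(6)$ and $\mathrm{Ad}\,\SU(3)$. If moreover $r\ge4$, then $5$ must be a degree of $G$, so $G=\Spin(10)$. There remain rows 8 and 9 and $\Spin(8)/\SU(4)$.

The inclusion $\SO(2r)\subset\SO(N)$ factors through $\SO(2r+1)$, where it has a kernel because the quotient is $\Sph^{2r}$. So $c\le1$ and $N\le2r+3$.

Finally, triality carries $\Sp(2)$, $\SU(4)$ and $\Spin(7)'$ in $\Spin(8)$ to $\Spin(5)$, $\Spin(6)$ and $\Spin(7)$. All remaining pairs now lie in (S1), (S2), or rows 4, 5 and 7--12.
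\end{Num}

\begin{Num}\textsc{$G$ exceptional, $H$ simple of rank $r\ge2$.}\label{exceptional}
For $G=\Gt$ the root system shows that $H=\SU(3)$. So let $\rk G\ge4$. Then $G$ has neither $3$ nor $4$ as a degree, and it has the degree $8$ once.

If $H$ is classical, it has the degree $3$ or $4$. So we are in case (II), $r\ge3$, and therefore $e=4$. Thus $H$ has the degree $4$ once and does not have the degree $3$. It does not have the degree $8$ either, since this lies in the cokernel. Hence $H$ is of type $B_3$ or $C_3$, and $G=\Ff$.

If $H$ is exceptional, then $c\le2$ leaves $\Gt\subset\Ff$ and $\Ff\subset\E_6$. Indeed, $\E_6$ in $\E_7$ or $\E_8$ would lose the two degrees $5,9$, and $\E_7$ in $\E_8$ would lose $6,10$. We show that the four embeddings are unique.

\case{$\Gt$ and $B_3$ in $\Ff$}
The nontrivial irreducible modules of dimension at most $26$ have dimensions $7,14$ for $\Gt$ and $7,8,21$ for $B_3$. In neither case is $26$ a sum of these. So $H$ fixes a nonzero traceless element of the Albert algebra. Such an element is diagonalizable under $\Ff$, with stabilizer $\Spin(8)$ or $\Spin(9)$; see \cite{Ad}. Thus we may assume $H\subset\Spin(9)$, and the list in \ref{classical} gives $\Gt$, $\Spin(7)$ or $\Spin(7)'$. The last two are conjugate in $\Ff$, since the normalizer of $\Spin(8)$ induces triality.

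\case{$C_3$ in $\Ff$}
The nontrivial irreducible real modules of dimension at most $31=52-21$ have dimensions $12,14,21,28$, and $31$ is not a sum of these. So $H$ centralizes a circle. The commutator group of the centralizer of that circle belongs to a proper subdiagram of $\Ff$. It contains $H$, so by dimension it equals $H$, and the subdiagram is $C_3$.

\case{$\Ff$ in $\E_6$}
The complement $\mathfrak m$ of $\mathfrak h$ is a nontrivial module of dimension $26$, hence irreducible. The constituents of $\Lambda^2\mathfrak m$ have dimensions $52$ and $273$, so $[\mathfrak m,\mathfrak m]\subset\mathfrak h$. Thus $X$ is the symmetric space $\E_6/\Ff$.
\end{Num}

\begin{Num}\textsc{$H$ has two simple factors.}\label{two}
Here $e=2$, so $4$ is a degree of the cokernel and $G$ is classical. If $c=0$, then $\dim X=7-3=4$. Hence $\dim G\le10$, and $X=\Sp(2)/\Sp(1)\times\Sp(1)=\Sph^4$. Let $c=1$.

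\emph{One factor is of type $A_1$.} Otherwise $\rk G\ge5$. Then $G$ has the degree $4$ only once, so $H$ does not have it, and each factor is $A_2$ or exceptional. If $r$ is the larger of their ranks, then $\rk G\le2r+1$. So $V$ has dimension at most $2r+2$, or is self-dual of dimension at most $4r+3$. This excludes $\Ff$, $\E_7$, $\E_8$, and also $\E_6$, whose $27$-dimensional modules are not self-dual. Now $G$ has rank $5$ and no repeated degree. This forces $H$ to be of type $A_2+\Gt$ and $G=\SU(6)$. But $\Gt$ does not act nontrivially on $\CC^6$.

Write $H=H'\cdot A_1$. The map $P_{H'}\to P_G$ is injective and has the same image as $\phi$. So $(G,H')$ is a pair of type (I) with $c=2$ and with the degree $4$ in its cokernel, and $H'$ centralizes a group of type $A_1$. If $\rk H'\ge2$, the pairs found in \ref{classical} which have this degree in the cokernel are $V_2(\CC^5)$, $V_3(\RR^8)$, $\Spin(8)/\Gt$ and $\Spin(9)/\Gt$. In the last two the connected centralizer is abelian. The first gives row 6. The second gives $\SO(8)/\SO(5)\times\SO(3)$. There the Pfaffian restricts to zero, and \ref{cartan} shows that $a$ generates $\QQ[a]/(a^3)$. So this pair does not belong to (A).

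There remains $H$ of type $A_1+A_1$ in a group of rank $3$. In $\SU(4)$ we have $\SU(2)\times\SU(2)$ and $\SO(4)$, and Lemma~\ref{suf} applies with $e=2$, $d=3$. For $\Sp(3)$ and $\Spin(7)$ we must test $a^2$. Let $(i,j)$ be the tensor product of the irreducible modules of dimensions $i$ and $j$ of the two factors. Let $t,s$ be their fundamental weights, and put $x=t^2$ and $y=s^2$. If $V$ has the weights $\pm\mu_1,\pm\mu_2,\pm\mu_3$ (and possibly $0$), let $q_i$ be the $i$th elementary symmetric function of the $\mu_j^2$. By \ref{cartan}, $a^2=0$ if and only if $q_2\not\equiv0\pmod{q_1}$. The symplectic modules of dimension $6$ and orthogonal modules of dimension $7$ on which both factors act nontrivially are as follows, with trivial summands omitted.
\[
\begin{array}{lllll}
G & V & \mu_1,\mu_2,\mu_3 & q_1 & q_2\bmod q_1\\ \hline
\Sp(3) & (2,1)+(1,2) & t,\ s,\ 0 & x+y & -y^2\\
 & (2,1)+2(1,2) & t,\ s,\ s & x+2y & -3y^2\\
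 & (2,1)+(1,4) & t,\ s,\ 3s & x+10y & -91y^2\\
 & (2,3) & t,\ t+2s,\ t-2s & 3x+8y & \frac{112}{3}y^2\\ \hline
\Spin(7) & (2,2) & t+s,\ t-s,\ 0 & 2x+2y & 4y^2\\
 & 2(2,1)+(1,3) & t,\ t,\ 2s & 2x+4y & -12y^2\\
 & (3,1)+(1,3) & 2t,\ 2s,\ 0 & 4x+4y & -16y^2\\
 & (2,2)+(1,3) & t+s,\ t-s,\ 2s & 2x+6y & 0
\end{array}
\]
The last line is $\SO(4)\subset\Gt$. So we obtain precisely row 3.
\end{Num}

\begin{Prop}\label{simple}
Part \textup{(S)} holds, and so does \textup{(A)} when $G$ is simple.
\end{Prop}

\begin{proof}
Necessity follows from Lemma~\ref{nec} and the discussion above. The spaces (S1) and (S2) are well-known rational spheres. For the other pairs we determine $\ker\phi$ and apply Lemma~\ref{suf}; the dimensions can then be read off from the degrees. We have already dealt with (S3) and rows 1--3.

In rows 4--9 and 11 we restrict the power sums, and for $\Spin(10)/\SU(5)$ also the Pfaffian, which becomes the determinant. This gives all basic invariants of $H$, with three exceptions. For $H=\SO(2n-2)$ the Pfaffian is missed, so $e=n-1$ and $d\in\{n,2n\}$ with $n\ge4$. In row 6 we have $e=2$ and $d=5$. In rows 8 and 9 we have $e=3$ and $d\in\{4,8\}$. In each case $e\nmid d$.

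In rows 10 and 12, $\phi$ is a composite of injections. They come from the odd spheres $\Spin(7)/\Gt$ and $\Spin(9)/\Spin(7)'$ and from the inclusions $\Spin(2k+1)\subset\Spin(N)$.

The space $\Ff/\Spin(7)'$ is the unit tangent bundle of the Cayley plane $\Ff/\Spin(9)$, whose Euler characteristic is $3$. By the Gysin sequence its cohomology is $\ZZ$ in dimensions $0,8,23,31$, is $\ZZ/3$ in dimension $16$, and vanishes otherwise. The flip of the Coxeter graph of $\Ff$ is an isometry of $\mathfrak t_G$ which normalizes $W_G$ and exchanges the subdiagrams $B_3$ and $C_3$. So $\Ff/\Sp(3)$ has the same real cohomology, by \ref{cartan}. The kernel for $\Spin(7)\subset\Ff$ has degree $4$, so $\phi$ is injective for $\Gt\subset\Spin(7)\subset\Ff$. Finally, $\bH^\bullet(\E_6/\Ff;\ZZ)$ is an exterior algebra on generators of dimensions $9$ and $17$, by Araki \cite{Ar}.
\end{proof}

We record one consequence for the next section. The only semisimple proper subgroups of full rank in simple groups of rank $2$ are $\Sp(1)\times\Sp(1)\subset\Sp(2)$, with indices $(1,1)$, and $\SU(3)$ and $\SO(4)$ in $\Gt$, the latter with indices $(1,3)$.

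\begin{Lem}\label{triple}
Let $K$ be simple, and let $(K,M)$ be of type \textup{(I)} with $c=1$ and $M\ne1$. If $M$ is centralized by a subgroup $S$ of type $A_1$, then $(K,M,S)$ is a quaternionic triple.
\end{Lem}

\begin{proof}
The pair is listed in (S). For (S3) use the preceding remark. In (S1) and (S2), Schur's lemma shows that the connected centralizer is abelian except for $\Sp(n)/\Sp(n-1)$.
\end{proof}

\section{The case of two simple factors}

Let $G=K_1\times K_2$, and let $X$ be as in (A). Put $H_i=(H\cap K_i)^\circ$ and write $H=H_1H_2H_0$ as an almost direct product. The projection $L_i$ of $H$ to $K_i$ is locally isomorphic to $H_i\times H_0$, and irreducibility means that $L_i\ne K_i$ for $i=1,2$.

If $H_0=1$, then $X=K_1/H_1\times K_2/H_2$. By the K\"unneth formula, $X$ is as in (A) if and only if the factors are rational spheres of dimensions $n_1$ and $n_2$. So let $H_0\ne1$. Then both $K_i$ have rank at least $2$, and
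\begin{equation}\label{rank}
c=(\rk K_1-\rk L_1)+(\rk K_2-\rk L_2)+\rk H_0 .
\end{equation}

\begin{Num}\textsc{Case (I).}
Here $c=2$ and $H$ has at most two simple factors, so we may assume that $H_2=1$. By \eqref{rank}, $K_2$ has rank $2$ and $L_1$ has full rank in $K_1$. There are three possibilities for $H_0$.

\case{$A_2$} Then $K_2=\Gt$, so the degree $3$ must occur in $K_1$. But $\SU(N)$ has no proper semisimple subgroup of full rank.

\case{$A_1+A_1$} Then $H=H_0$ and each $K_i$ is $\Sp(2)$ or $\Gt$. The map $\phi$ is given by the matrix of Dynkin indices, whose rows are $(1,1)$ for $\Sp(2)$ and $(1,3)$ or $(3,1)$ for $\Gt$. It is injective exactly in the cases (N3).

\case{$A_1$} Then $H_1\neq1$, and Lemma~\ref{triple} applies to $(K_1,H_1)$. This gives (N1). Conversely, $\phi$ is injective in (N1), because it is triangular with the injective blocks $P_M\to P_K$ and $P_S\to P_{K'}$.
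\end{Num}

\begin{Num}\textsc{Case (II).}
Here $c=1$. By \eqref{rank}, $H_0$ is of type $A_1$ and both $L_i$ have full rank. Thus $H_1,H_2\ne1$. It follows that $H$ has exactly three simple factors and that $e=2$. The kernel of $\phi$ lies in degree $2$, so both maps $P_{H_i}\to P_{K_i}$ are injective. By Lemma~\ref{triple} they belong to quaternionic triples. The degree $4$ occurs in the cokernel, so one of the triples is $(\Sp(2),\Sp(1),\Sp(1))$. This gives (N2).

Conversely, the space (N2) is a bundle over $\Sph^4$ whose fibre $K/M$ is a rational sphere of dimension at least $7$. By the Wang sequence it has the rational cohomology of the product.
\end{Num}

Together with Lemma~\ref{suf} and Proposition~\ref{simple}, this proves (A).\qed

\section{Integral cohomology}

It remains to decide which spaces in (A) are torsion-free. We use the following standard facts; see \cite{Mi,MT}. If $\sigma(K)$ denotes the number of simple factors of $K$ of type $C_n$, $n\ge1$, then
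\[
\pi_2(K)=0,\qquad\pi_4(K)=(\ZZ/2)^{\sigma(K)}.
\]
Moreover $\pi_6(\Gt)=\ZZ/3$ and $\pi_6(\Ff)=0$. For $2\le k<N$, the Stiefel manifold $V_k(\RR^N)$ has $2$-torsion in its homology unless $k=2$ and $N$ is even.

We also use that a subgroup of type $A_1$ and index $1$ belongs to a long root. Indeed, its coroot is a shortest nonzero vector of the coroot lattice. Hence it is the coroot of a long root, and no other root takes the value $2$ on it.

\begin{Num}\textsc{Spheres, and the proof of (C).}\label{spheres}
In (S3) we have $\pi_3(X)=\ZZ/j$, where $j$ is the index. The pairs with $j=1$ are $\SU(3)/\SU(2)$, $\Sp(2)/\Sp(1)$ and $\Gt/\SU(2)=V_2(\RR^7)$. Hence the integral cohomology spheres in (S) are precisely (S1).

A space as in (C) lies in (S2) or (S3), and has dimension at least $7$. In (S3) with $G=\Gt$ we have $m=5$, so $j=1$. With $G=\Sp(2)$ we have $m=3$, so $j=2$. The three subgroups of type $A_1$ in $\Sp(2)$ have indices $1,2,10$, and the second gives $\SO(5)/\SO(3)=V_2(\RR^5)$. This proves (C).\qed
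\end{Num}

\begin{Lem}\label{test}
Suppose that $X$ has the integral cohomology of $\Sph^{n_1}\times\Sph^{n_2}$.
\begin{itemize}
\item[(a)] If $n_1\ge4$, then $H$ is simply connected and $\pi_3(H)\to\pi_3(G)$ is onto.
\item[(b)] If $n_2\ge7$, then $\sigma(H)\le\sigma(G)+1$. If $n_1\ge6$, then $\sigma(H)\le\sigma(G)$.
\end{itemize}
\end{Lem}

\begin{proof}
By the theorems of Hurewicz and Whitehead, $\pi_k(X)\cong\pi_k(\Sph^{n_1})$ for $k<n_2-1$, and $X$ is $(n_1-1)$-connected. This gives (a). In (b) the group $\pi_5(X)$ is cyclic, and it vanishes if $n_1\ge6$. Now use the exact sequence $\pi_5(X)\to\pi_4(H)\to\pi_4(G)$.
\end{proof}

\begin{Num}\textsc{The pairs which are not in (B).}
A product is torsion-free only if both factors are, so \ref{spheres} settles the products.

In (N1)--(N3), every pair with a factor $\Gt$ violates (b). Indeed, $\sigma(G)\le1$. In (N2) we have $\sigma(H)=3$. In (N1) and (N3) we have $\sigma(H)=2$, and either $n_1\ge7$, or $G=\Gt\times\SU(3)$ and $\sigma(G)=0$. In the remaining cases of (N1), condition (a) says that $\psi$ has index $1$. This leaves (B2). We turn to Table~\ref{tab}.

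\case{Row 1} The group $\Gt$ is excluded, since $\pi_4(\Gt)=0\ne\pi_4(\Sph^3)$.

\case{Row 2} By (a), $H$ belongs to a long root. This gives $V_2(\CC^4)$, $V_2(\HH^3)$, and a quotient of $\Spin(7)$ which violates (b).

\case{Row 3} All quotients of $\Spin(7)$ violate (b). The subgroup $\SO(4)\subset\SU(4)$ and the subgroup $\Sp(1)\times\SO(3)\subset\Sp(3)$ with module $(2,3)$ violate (a). For the other three subgroups of $\Sp(3)$ we have $\bH^\bullet(BH;\ZZ)=\ZZ[x,y]$. In the spectral sequence of $\Sp(3)\to X\to BH$, the generators of dimensions $3$ and $7$ transgress to $\pm q_1$ and $\pm q_2$. So $\bH^8(X;\ZZ)$ contains the part of $\ZZ[x,y]/(q_1,q_2)$ in dimension $8$. By the table in \ref{two}, this group is $0$, $\ZZ/3$ and $\ZZ/91$, respectively. There remain $V_2(\RR^6)$ and the standard $\Sp(3)/\Sp(1)\times\Sp(1)$.

\case{Rows 4--14} The Stiefel manifolds in row 5 have $2$-torsion. The pairs
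\[
\SU(5)/\SO(5),\quad\Sp(3)/\SU(3),\quad\Sp(4)/\SU(4),\quad\Sp(4)/\Delta\Sp(2)
\]
have index $2$ and violate (a). The pairs $\Spin(9)/\Sp(2)$ and $\Ff/\Sp(3)$ violate (b). We found $3$-torsion in $\Ff/\Spin(7)$ above. The last two spaces to be excluded would have to be $14$-connected. But $\Spin(11)/\Spin(7)'$ is an $\Sph^{15}$-bundle over $V_2(\RR^{11})$, so it has $\pi_9=\ZZ/2$, and $\pi_7(\Ff/\Gt)$ maps onto $\pi_6(\Gt)=\ZZ/3$.

Only the pairs listed in (B) are left.
\end{Num}

\begin{Num}\textsc{The pairs which are in (B).}
Suppose that a space from (A) is a sphere bundle over a sphere of dimension at least $2$. Its Euler class lies in a torsion-free group and vanishes rationally. So it is zero, and the Gysin sequence gives the integral cohomology of the product.

This covers (B1) and (B3). It also covers (B2), where $X$ is an $\Sph^{4n-1}$-bundle over $\Sph^5$, $\Sph^7$ or $\Sph^4$. Seven of the sporadic spaces are such bundles, by means of the following intermediate subgroups.
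\[
\begin{array}{ll}
\Spin(7)'\subset\Spin(9)\subset\Spin(10) & \Gt\subset\Spin(7)'\subset\Spin(9)\\
\Gt\subset\Spin(7)\subset\Spin(8) & \Sp(2)\subset\SU(4)\subset\SU(5)\\
\SU(4)\subset\Spin(7)'\subset\Spin(9) & \SU(3)\subset\Gt\subset\Spin(7)\\
\Sp(1)\times\Sp(1)\subset\Sp(2)\subset\Sp(3)
\end{array}
\]
Since $\Sp(3)$ is transitive on $\Sph^{11}$ and $\SU(5)$ on $\Sph^9$, we have
\[
\SU(6)/\Sp(3)=\SU(5)/\Sp(2),\qquad\Spin(10)/\SU(5)=\Spin(9)/\SU(4).
\]
The integral cohomology of $\E_6/\Ff$ was quoted in the proof of Proposition~\ref{simple}.

Finally, $\SU(5)/\SU(3)\times\SU(2)$ is the circle bundle with Euler class $\pm c_1$ over the Grassmannian of $2$-planes in $\CC^5$. The base has the torsion-free cohomology ring
\[
\ZZ[c_1,c_2]/(c_1^4-3c_1^2c_2+c_2^2,\ c_1^5-4c_1^3c_2+3c_1c_2^2).
\]
By the Gysin sequence, the even cohomology of the total space is the cokernel of multiplication by $c_1$, which is $\ZZ[c_2]/(c_2^2)$. The odd cohomology is the kernel. Both are torsion-free, so (A) and Poincar\'e duality give the integral cohomology ring of $\Sph^4\times\Sph^9$. This completes the proof of (B) and of the Theorem.\qed
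\end{Num}

\end{document}
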